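# The Browder–Klee classification for manifolds with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Browder and Klee proved that the Novik–Swartz inequalities characterize the face numbers of Buchsbaum simplicial posets with given Betti numbers. Their examples are in general not pseudomanifolds, and they asked what happens for manifolds with boundary. We show that their classification is attained by PL manifolds of dimension $d-1$ when the homology lies in degrees at most $(d-1)/10$ and the $h'$-vector lies in degrees at most $d/2$. The result is exact in characteristic 2 for Betti sequences without gaps. For every field and every Betti sequence in this range, it holds up to an additive error independent of the Betti numbers. We also realize infinitely many more of their minimal posets $X(k,d)$ as manifolds, and exclude infinitely many more.

## 1. Introduction

We identify a finite simplicial poset $P$ of rank $d$ with its $(d-1)$-dimensional cell complex. A *ridge* is a face of codimension one. Manifolds may have boundary. Fix a field and let $\beta=(\beta_0,\dots,\beta_{d-1})$ be the reduced Betti numbers of $P$. For $1\le j\le d-1$ put
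$$h''_j=h'_j-\binom dj\beta_{j-1}=h_j-\binom dj\sum_{i=0}^{j-1}(-1)^{j-1-i}\beta_i .$$
For $j=d$ the same expression is zero, by the Euler–Poincaré formula. Substituting in $f_{r-1}=\sum_j\binom{d-j}{d-r}h_j$ gives
$$f_{r-1}=\binom dr\Big(1+\sum_{i\ge0}\beta_i\binom{r-1}{i}\Big)+\sum_{j=1}^{d-1}\binom{d-j}{d-r}h''_j\qquad(1\le r\le d).\tag{1}$$
Given $\beta$, the vectors $f$, $h'$ and $h''$ determine one another.

### Previous results

Novik and Swartz [NS, Theorem 6.4] proved that $h''\ge0$ for Buchsbaum simplicial posets, and hence for manifolds. The main theorem of Browder and Klee [BK] is the converse:

> Every pair $(\beta,h'')\in\mathbb N^d\times\mathbb N^{d-1}$ is realized by a Buchsbaum simplicial poset.

Their building blocks $X(k,d)$ have $h''=0$, $\beta_k=1$ and all other Betti numbers zero. In [BK, §5] they show that no such poset is a manifold if $d>4$ and $d/2\le k<d-1$. They ask for the right characterization for manifolds with boundary, and whether more of the $X(k,d)$ can be manifolds.

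To my knowledge, the best positive results are the following.

- $X(k,d)$ can be a manifold for $k\in\{0,1,d-1\}$ and for $(k,d)=(2,5)$ [NS, BK].
- Kolins [Ko] and Murai [M1] classified the face numbers of balls.
- Murai [M2] classified those of products of two spheres, real projective spaces and closed odd-dimensional manifolds. Poincaré duality constrains the Betti numbers of these examples.
- Klee and Novik [KN] constructed manifolds $B(k,d)$ in the cross-polytope. Their antipodal quotients are homotopy equivalent to $\mathbb{RP}^k$ [Ma] and have $h''=0$ in characteristic 2.

Sums of the last examples give only sequences with $\beta_1\ge\beta_2\ge\cdots$. These results leave open whether the bounds are sharp, even asymptotically, for manifolds with homology below the middle dimension in which some $\beta_k$, $k\ge2$, is much larger than the other Betti numbers.

### New results

Call $g\in\mathbb N^{d-1}$ *bottom-heavy* if
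$$g_1+\dots+g_j\ \ge\ g_{d-1}+\dots+g_{d-j}\qquad\text{for all }1\le j<d/2 .$$
This includes every $g$ supported in degrees $j\le d/2$. Some such condition is needed even for balls, whose $h$-numbers satisfy these inequalities up to an additive 1 [Ko, M1].

**Theorem A.** *Let $k\ge1$ and $d\ge10k+1$. Let $\beta\in\mathbb N^d$ satisfy $\beta_i=0$ for $i>k$, and let $g$ be bottom-heavy.*

*(a) If the field has characteristic 2 and $\beta_1,\dots,\beta_k\ge1$, there is a simplicial poset of rank $d$ that is a PL manifold with Betti numbers $\beta$ and $h''=g$.*

*(b) Over any field, and with no further condition on $\beta$, there is such a PL manifold with Betti numbers $\beta$ and $h''=g+\delta$. Here $\delta_j=3k\binom dj$ for $j\le k$, and $\delta_j=0$ for $j>k$.*

Thus, for $d$ and $\beta$ as in (a), an integer vector $h'$ supported in degrees at most $d/2$ belongs to a PL manifold with Betti numbers $\beta$ **if and only if** $h'_0=1$ and $h'_j\ge\binom dj\beta_{j-1}$ for all $j\ge1$. This is the Browder–Klee statement with "Buchsbaum" strengthened to "PL manifold".

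In low degrees the result is exact over every field, and gaps are allowed.

**Theorem B.** *Let $d=6$, or let $d\ge7$ be odd. Over any field, every pair $(\beta,h'')\in\mathbb N^d\times\mathbb N^{d-1}$ with $\beta_i=0$ for $i>2$ and $h''$ bottom-heavy is realized by a PL manifold. In particular, $X(2,d)$ can be a PL manifold.*

The last result extends the Browder–Klee obstruction to the borderline case.

**Theorem C.** *If $k\ge1$ and $X(k,2k+1)$ can be a topological manifold, then $k\in\{1,2,4,8\}$.*

These results do not classify all manifolds with boundary. A linear lower bound on $d$ is necessary in Theorem A. Indeed, a manifold has $2f_{d-2}-df_{d-1}$ boundary ridges. By (1), the coefficient of $\beta_k$ in this number is $d\binom{d-1}{k}\big(1-\frac{2k}{d-1}\big)$, which is negative for $d\le2k$. I do not know the best constant between 2 and 10, or whether $\delta$ can be removed from (b).

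To prove Theorem A we glue a long chain of thickened projective spaces, each meeting the next along a thickened projective subspace. Such a chain has the extremal face numbers. The difficulty is to prevent three facets from sharing a ridge. We do this by choosing the projective spaces from a Lawrence oriented matroid with random signs.

Standard facts about PL balls and regular neighborhoods are taken from [RS, Chapter 3].

## 2. Increasing $h''$

The following shelling argument is in the spirit of the constructions of balls in [Ko].

**Lemma 1.** *Let $P$ be a connected PL manifold of rank $d$ having a facet with at least $d/2$ boundary ridges. Let $g$ be bottom-heavy. Then there is a PL manifold $P'$ with $h''(P')=h''(P)+g$, with any prescribed $\beta_0$, and with $\beta_i(P')=\beta_i(P)$ for $i\ge1$.*

*Proof.* Consider the multiset with $g_j$ copies of $j$. Since $g$ is bottom-heavy, we can match each entry $r>d/2$ with its own entry $r'\le d-r$, treating the largest $r$ first. List the unmatched entries, followed by the pairs $(r',r)$ in increasing order of $r$. The resulting list $r_1,r_2,\dots$ satisfies $r_1\le d/2$ and $r_t+r_{t+1}\le d$.

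Glue a new simplex along $r_1$ boundary ridges of the given facet. It has $d-r_1\ge r_2$ boundary ridges. Glue the next simplex along $r_2$ of these, and continue.

Step $t$ attaches a PL ball along a codimension-one ball in the boundary, so it preserves the PL type. The new faces form a Boolean interval whose minimal face has $r_t$ vertices. Hence $h_{r_t}$ increases by one, and the other $h$-numbers do not change.

Finally, add $\beta_0$ disjoint simplices. By (1), this does not change $h''$. ∎

## 3. The complex of a generic subspace

Call a nonzero subspace $E\subset\mathbb R^d$ *generic* if all its Plücker coordinates are nonzero. Let $T(E)\subseteq\{\pm\}^d$ be the set of sign vectors of the open orthants that meet $E$. Schläfli's count of the regions of a generic central arrangement gives
$$|T(E)|=2\sum_{i=0}^{j}\binom{d-1}{i}\qquad\text{when }\dim E=j+1.\tag{2}$$

The faces of the boundary of the cross-polytope are the partial sign vectors. Let $B(E)$ be the subcomplex generated by $T(E)$. Its antipodal quotient $Q(E)=B(E)/\pm$ is a simplicial poset of rank $d$ with vertex set $[d]$.

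**Lemma 2.** *Let $E$ be generic of dimension $j+1\le d-1$.*

1. *$f_{r-1}(Q(E))=\binom dr\sum_{i=0}^j\binom{r-1}i$ for $1\le r\le d$.*
2. *There is a homotopy equivalence $\mathbb P(E)\hookrightarrow Q(E)$, compatible with inclusions of generic subspaces.*
3. *Let $L\subset E$ be generic of dimension $j\ge1$, and let $c\in[d]$. Then $\operatorname{lk}_{Q(E)}(c)$ is obtained from $\operatorname{lk}_{Q(L)}(c)$ by adding facets one at a time, each meeting the preceding complex in the union of exactly $j$ of its ridges.*

*Proof.* (1) Apply formula (2) to the projection of $E$ onto each set of $r$ coordinates. This projection is generic of dimension $\min(r,j+1)$.

(2) The sphere $\{y\in E:\sum_c|y_c|=1\}$ lies in $B(E)$. The open hemispheres $\{\pm y_c>0\}$ form a good cover of it, with nerve $B(E)$. The inclusion is the map to the nerve given by the partition of unity $\max(\pm y_c,0)$. So it is a homotopy equivalence. It commutes with the free antipodal actions, and therefore induces a homotopy equivalence of the quotients.

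(3) We use the classical method of shelling by a linear function. The link of $c$ in $Q(E)$ is the link of $(c,+)$ in $B(E)$. Its facets correspond to the regions of the simple arrangement $\{y_i=0\}_{i\ne c}$ in the affine $j$-space $\{y\in E:y_c=1\}$. The facets of the link in $Q(L)$ correspond to the regions that meet $L$.

Write $L=\ker\ell$ for a linear form $\ell$ on $E$. No nonzero vector of $L$ has $j$ zero coordinates. Hence $\ell$ is nonzero at every vertex of the arrangement and nonconstant on each of its lines.

Let $R$ be a region missing $L$. On its closure, $|\ell|$ attains a positive minimum $\mu(R)$ at a unique vertex $v$. Add these regions in increasing order of $\mu$, breaking ties arbitrarily. Let $x$ be the sign vector of $R$, and let $S$ index the $j$ hyperplanes through $v$. We claim that a face $x|_U$ is new exactly when $U\supseteq S$.

Replacing $\ell$ by $-\ell$ if necessary, assume $\ell>0$ on $R$. The signs $x|_S$ define a simplicial cone with apex $v$, which agrees with $R$ near $v$. So $v$ is the unique minimum of $\ell$ on the closed cone. Therefore the cone misses $L$, and every other region in it has larger $\mu$. Thus $x|_U$ is new if $U\supseteq S$.

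If $i\in S\setminus U$, the region across the $i$th wall of $R$ also has the face $x|_U$. Its closure contains points near $v$ with $0<\ell<\mu(R)$. So it meets $L$ or has smaller $\mu$, and $x|_U$ is not new. ∎

## 4. Subspaces that share as few orthants as possible

Throughout this section, $k\ge1$ and $d\ge10k+1$. All intervals are intervals of integers.

**Proposition 3.** *There are vectors $u_s\in\mathbb R^d$, $s\in\mathbb Z$, with the following properties. Write $E(I)=\operatorname{span}\{u_s:s\in I\}$ and $T(I)=T(E(I))$, with $T(\emptyset)=\emptyset$.*

1. *If $I$ is an interval with $1\le|I|\le k+1$, then $E(I)$ is generic of dimension $|I|$.*
2. *If $I,I'$ are two such intervals whose left endpoints differ by at most $k$, then*
$$T(I)\cap T(I')=T(I\cap I').\tag{3}$$

Our vectors realize Lawrence oriented matroids [LW], and the walks below are a form of the "travels" of Ramírez Alfonsín [RA]. We prove everything we need about them.

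Suppose signs $z_s(c)\in\{\pm1\}$ are given for $s\in\mathbb Z$ and $1\le c<d$. For $x\in\{\pm1\}^d$ and $a\in\mathbb Z$, define the *walk of $x$ from $a$* by $s_1=a$ and
$$s_{c+1}=\begin{cases}s_c&\text{if }x_cx_{c+1}=z_{s_c}(c),\\ s_c+1&\text{otherwise.}\end{cases}$$
Put $F_x(a)=s_d$. Every sequence $s_1,\dots,s_d$ starting at $a$ with steps in $\{0,1\}$ is the walk of exactly two sign vectors, $x$ and $-x$.

**Lemma 4.** *The signs can be chosen so that, for all $x$, $a$ and $a'$,*
$$0\le a'-a\le k,\quad F_x(a)\le a+k,\quad F_x(a')\le a'+k\quad\Longrightarrow\quad F_x(a)=F_x(a').$$

*Proof.* Take $z_s(c)$ periodic in $s$ with period $2k+1$, and otherwise independent and uniformly random.

Suppose the implication fails, and let $(s_c)$ and $(s'_c)$ be the two walks. Walks of the same $x$ that meet coincide from then on, and they cannot cross without meeting. Hence $0<s'_c-s_c\le2k$ for all $c$. Moreover, $z_{s_c}(c)=z_{s'_c}(c)$ if and only if the two walks take the same step at time $c$.

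Fix $a$ modulo $2k+1$, the difference $a'-a$, and the first $10k$ steps of both walks. There are at most $k(2k+1)V^2$ choices, where $V=\sum_{i\le k}\binom{10k}{i}$. Each choice prescribes the products $z_{s_c}(c)z_{s'_c}(c)$ for $1\le c\le10k$. These products are independent uniform signs, because $s_c\not\equiv s'_c\pmod{2k+1}$. So the probability of any failure is at most
$$k(2k+1)V^2\,2^{-10k}.$$

Each term of $V$ before the last is less than $1/9$ of the next. Together with the Stirling bound
$$\binom nk\le\sqrt{\frac{n}{2\pi k(n-k)}}\;\frac{n^n}{k^k(n-k)^{n-k}}$$
and the inequality $10^{10}/9^9<26$, this gives
$$V<\frac98\binom{10k}{k}<\frac98\cdot\frac{26^k}{\sqrt{1.8\pi k}}.$$
Thus $V^2<676^k/(4k)$, and the probability of failure is less than $\frac{2k+1}{4}\left(\frac23\right)^k<1$. ∎

*Proof of Proposition 3.* Fix signs as in Lemma 4 and a transcendental number $M>3$. Put
$$\sigma_s(c)=\prod_{i<c}z_s(i),\qquad u_s(c)=\sigma_s(c)M^{2cs}\qquad(1\le c\le d).$$
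Every minor of the matrix $(u_s(c))$ is a Laurent polynomial in $M$ with integer coefficients. By the rearrangement inequality, exactly one term in its expansion has the largest exponent. So every minor is nonzero, which proves part 1.

We claim that, for $0\le b-a\le k$,
$$T([a,b])=\{x:F_x(a)\le b\}.\tag{4}$$
By (2) and the count of walks, both sides have $2\sum_{i\le b-a}\binom{d-1}i$ elements. It therefore suffices to prove "$\supseteq$".

Let $(s_c)$ be the walk of $x$ from $a$, ending at $e\le b$. For each $s\in[a,e]$, the set $\{c:s_c=s\}$ is a nonempty interval. Let $\gamma_s$ be its largest element. On this interval, $x_c\sigma_s(c)$ has a constant value $\varepsilon_s$, by the definition of the walk. Set
$$\lambda_a=1,\qquad \lambda_{s+1}=\lambda_sM^{-2\gamma_s-1},\qquad y=\sum_{s=a}^e\varepsilon_s\lambda_su_s .$$

In coordinate $c$, the absolute values of summands $s+1$ and $s$ have ratio $M^{2(c-\gamma_s)-1}$. This ratio is at least $M$ when $s<s_c$, and at most $1/M$ when $s\ge s_c$. Since $2/(M-1)<1$, summand $s_c$ dominates all the others together. So $y_c$ has sign $\varepsilon_{s_c}\sigma_{s_c}(c)=x_c$. This proves (4).

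Now let $I=[a,b]$ and $I'=[a',b']$ with $0\le a'-a\le k$, and let $x\in T(I)\cap T(I')$. By (4) and Lemma 4,
$$a'\le F_x(a')=F_x(a)\le\min(b,b').$$
Hence $I\cap I'\ne\emptyset$, and $x\in T(I\cap I')$ by (4). The reverse inclusion in (3) is clear. ∎

## 5. Proof of Theorem A

**Theorem 5.** *Let $k\ge1$, $d\ge10k+1$ and $m_1,\dots,m_k\ge1$. There is a simplicial poset $P$ of rank $d$ that is a PL manifold with nonempty boundary and satisfies*
$$P\simeq\mathbb{RP}^k\vee\bigvee_{j=1}^k\ \bigvee^{m_j-1}S^j,\qquad f_{r-1}(P)=\binom dr\Big(1+\sum_{j=1}^km_j\binom{r-1}{j}\Big)\quad(1\le r\le d).$$
*Its facets have on average at most $d/5$ interior ridges.*

*Proof.* Let $j_0,\dots,j_N$ be the sequence $0,1,\dots,k$, followed by $m_k-1$ copies of $k$, then $m_{k-1}-1$ copies of $k-1$, and so on down to $m_1-1$ copies of $1$. Put $W_t=[t-j_t,t]$. Since $j_t\le j_{t-1}+1$, both endpoints of $W_t$ are nondecreasing in $t$. Hence
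$$W_i\cap W_l\subseteq W_t\qquad\text{for }i\le t\le l.\tag{5}$$

Using Proposition 3, put $E_t=E(W_t)$, and put $L_t=E(W_{t-1}\cap W_t)$ for $t\ge1$. Then $L_t$ has dimension $j_t\ge1$. It is a hyperplane of $E_t$ and is contained in $E_{t-1}$.

Take disjoint copies of $Q(E_0),\dots,Q(E_N)$. For each $t\ge1$, glue $Q(E_t)$ to $Q(E_{t-1})$ along $Q(L_t)$. Call the result $P$, and let $P_t$ be the union of pieces $0,\dots,t$. Each piece embeds in the simplicial poset $P$. Also $P_0$ is a simplex, and $P_{t-1}\cap Q(E_t)=Q(L_t)$.

**Face numbers.** By Lemma 2(1), step $t$ adds $\binom dr\binom{r-1}{j_t}$ faces of dimension $r-1$. Each $j\in[k]$ occurs $m_j$ times in the sequence, so the formula follows.

**Homotopy type.** By Lemma 2(2) and the gluing lemma for homotopy equivalences, $P$ is homotopy equivalent to the chain of spaces $\mathbb P(E_t)$ glued along the $\mathbb P(L_t)$. The pieces up to $t=k$ form $\mathbb{RP}^k$.

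Each later step attaches a $j_t$-cell along the double cover $S^{j_t-1}\to\mathbb P(L_t)$. For these steps $j_t\le j_{t-1}$, so $L_t$ is a proper subspace of $E_{t-1}$. The attaching map is therefore null-homotopic in $\mathbb P(E_{t-1})$, and the step adds a wedge summand $S^{j_t}$.

**Every ridge lies in at most two facets.** Represent a ridge by a sign vector $\rho$ with one coordinate missing. The pieces containing this ridge have indices in an interval $[p,q]$, and $\rho\in B(L_t)$ for $p<t\le q$.

Let $x$ and $x'$ be the two completions of $\rho$. Every facet containing the ridge is a copy of $\pm x$ or $\pm x'$ in one of these pieces. By symmetry, it suffices to show that all such copies of $\pm x$ are identified in $P$.

Let $i<l$ be consecutive members of $\{t\in[p,q]:x\in T(W_t)\}$. If $x\in T(L_t)$ for some $i<t\le l$, then $x$ lies in both $T(W_{t-1})$ and $T(W_t)$. Thus $t=l=i+1$, and the two copies are identified.

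Otherwise, $\rho\in B(L_t)$ forces $x'\in T(W_{t-1}\cap W_t)$ for every $i<t\le l$. We show by induction on $t$ that
$$x'\in T(W_i\cap W_t)\qquad(i<t\le l).$$
This holds for $t=i+1$. For larger $t$, apply (3) to $W_i\cap W_{t-1}$ and $W_{t-1}\cap W_t$. Both are nonempty subintervals of $W_{t-1}$, so their left endpoints differ by at most $k$. By (5), their intersection is $W_i\cap W_t$. This completes the induction.

In particular $W_i\cap W_l\neq\emptyset$, so (3) applies to $W_i$ and $W_l$. It gives $x\in T(W_i\cap W_l)\subseteq T(L_l)$, a contradiction.

**$P$ is a PL manifold.** By Lemma 2(3), each vertex link is built from a $(d-2)$-simplex by attaching simplices one at a time. Each is attached along a union of $j$ of its ridges, where $1\le j\le k\le d-2$. This union is a PL $(d-3)$-ball. Since no ridge lies in three facets, it lies in the boundary of the preceding complex. By induction, every vertex link is a PL ball. Hence $P$ is a PL manifold with nonempty boundary.

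**Interior ridges.** Their number is
$$df_{d-1}-f_{d-2}=d\sum_jm_j\,\frac{j}{d-1}\binom{d-1}{j}\le\frac d{10}f_{d-1}.$$
Each lies in two facets, which gives the stated average. ∎

*Proof of Theorem A(a).* Apply Theorem 5 with $m_j=\beta_j$. In characteristic 2, the manifold has the required Betti numbers in positive degrees. By (1) it has $h''=0$. Some facet has at least $4d/5$ boundary ridges, so Lemma 1 applies. ∎

*Proof of Theorem A(b).* For $1\le j\le k$ and $m\ge1$, apply Theorem 5 with $j$ in place of $k$ and with parameters $(1,\dots,1,m)$. Take a connected double cover $Y$ of the result. It is a PL manifold homotopy equivalent to a wedge of $2m-1$ spheres of dimension $j$, and it has twice as many nonempty faces. From (1) and the identity
$$1+2\sum_{i=1}^{j-1}\binom{r-1}i+\binom{r-1}j=\sum_{i=1}^j\binom ri,$$
we get $h''_i(Y)=\binom di$ for $i\le j$, and $h''_i(Y)=0$ for $i>j$.

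Every positive integer is a sum of at most two positive odd integers. So we can choose $t\le2k$ such manifolds whose Betti numbers add up to $\beta_1,\dots,\beta_k$. If these are all zero, use a single simplex instead.

Glue the pieces successively along boundary ridges. The boundary connected sum $P$ has the required Betti numbers in positive degrees. By (1), $h''(P)$ is the sum of the $h''$-vectors of the pieces, with $t-1$ added in degree one. Thus $h''(P)\le\delta$.

The gluing raises the average number of interior ridges per facet by less than 2, and $d/5+2\le d/2$. The vector $g+\delta-h''(P)$ is bottom-heavy, because $\delta-h''(P)$ is nonnegative and supported in degrees at most $k$. Lemma 1 finishes the proof. ∎

## 6. Proof of Theorem B

We use colored graphs, as in [M2, BK]. Let $G$ be a connected loopless multigraph whose edges are properly colored from a set $C$. For $R\subseteq C$, let $G_R$ be the spanning subgraph consisting of the edges with colors in $R$.

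The faces of the simplicial poset $P(G)$ are the pairs $(H,R)$, where $H$ is a component of $G_R$, ordered by reverse inclusion. The face $(H,R)$ has rank $|C|-|R|$. Its link is $P(H)$, with color set $R$.

Let $K(G)$ be obtained from $G$ by attaching a 2-cell along every two-colored cycle. Call $G$ *good* if, for every $R\subsetneq C$, the complex $K(G_R)$ collapses to a spanning forest.

**Lemma 6.** *If $G$ is good and $|C|\ge3$, then $P(G)$ is a PL manifold, PL homeomorphic to a regular neighborhood of a copy of $K(G)$ in its interior.*

*Proof.* Induct on $|C|$. Consider a face $(H,R)$ with $R\ne C$.

If $|R|\le2$, its link is empty, one or two points, a path or a cycle. The link is a sphere exactly when $(H,R)$ describes an $|R|$-cell of $K(G)$. If $|R|\ge3$, then $H$ is good and $K(H)$ is collapsible. By induction and Whitehead's theorem on regular neighborhoods of collapsible complexes, the link is a PL ball.

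So $P(G)$ is a PL manifold whose interior faces correspond to the cells of $K(G)$. In the barycentric subdivision, their barycenters span a subdivision of $K(G)$, and the remaining vertices span the boundary. Hence $P(G)$ is the union of a derived neighborhood of $K(G)$ and a collar of the boundary. ∎

**Lemma 7.** *Let $d\ge3$, and let $G$ be the 1-skeleton of a regular cell decomposition $K$ of $S^2$, properly edge-colored with $d$ colors. Suppose that:*

- *every 2-cell is two-colored, and every pair of colors occurs on exactly one 2-cell;*
- *for each color $c$, the duals of the $c$-colored edges form a tree $D_c$.*

*Then $K=K(G)$ and $G$ is good. Moreover, $G$ has $d-2$ edges of each color and $1+\binom{d-1}2$ vertices.*

*Proof.* For $R\subsetneq C$, let $K_R$ consist of the cells all of whose colors lie in $R$. It is a deformation retract of the complement of $\bigcup_{c\notin R}D_c$. This union is connected, since any two of the trees meet. By Alexander duality, $H_1(K_R)=0$. A proper subcomplex of $S^2$ collapses to a spanning graph, so $K_R$ collapses to a spanning forest.

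If $|R|=2$, then $K_R$ has just one 2-cell, so $G_R$ has just one cycle. Thus $K=K(G)$, and $G$ is good.

Each $D_c$ has $d-1$ nodes and hence $d-2$ edges. Euler's formula gives the number of vertices. ∎

We now construct such graphs, each with two vertices of degree 3.

**Odd $d\ge7$.** Put $n=d-2$. In the $(p,q)$-plane, take the lines $i^2+pi+q=0$ for $1\le i\le n$. They are in general position. Form the plane dual graph of this arrangement, coloring each edge by the line it crosses.

The outer cycle of this graph crosses the $2n$ rays of the arrangement. Add an edge parallel to each edge of this cycle, on the outside. Color the new edges alternately with two new colors $a$ and $b$. The coloring is proper, because the regions are convex.

The two rays of a line are $n$ positions apart, and $n$ is odd. So one receives $a$ and the other receives $b$. The faces on $S^2$ are therefore:

- a quadrilateral with colors $\{i,j\}$ for each pair of lines;
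- digons with colors $\{i,a\}$ and $\{i,b\}$ for each line;
- the outer face, with colors $\{a,b\}$.

Each $D_i$ is a path, and $D_a$ and $D_b$ are stars. For $1<i<n$, the lines $i-1,i,i+1$ bound a triangular region. These regions give at least two vertices of degree 3.

**The case $d=6$.** This graph is dual to a thrackle drawing of the 6-cycle, in the sense of Conway and Woodall. The colors are the elements of $\mathbb Z_6$. The 11 vertices are $A_i$ ($i$ mod 6), $U_i$ ($i$ mod 3) and $N_i$ ($i$ mod 2). For each $i\in\mathbb Z_6$, take:

- two edges $A_iU_i$, with colors $i$ and $i+1$;
- an edge $A_iN_i$, with color $i+2$;
- an edge $A_iU_{i+2}$, with color $i+4$.

The coloring is proper, and $N_0,N_1$ have degree 3. Attach the following 15 cells.

| Cells | Colors | Number |
|---|---|---|
| digons $A_iU_i$ | $\{i,i+1\}$ | 6 |
| quadrilaterals $N_iA_iU_iA_{i+4}$ | $\{i,i+2\}$ | 6 |
| quadrilaterals $A_iU_iA_{i+3}U_{i+2}$ | $\{i+1,i+4\}$ | 3 |

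The edges of color 0 are $A_0U_0$, $A_4N_0$, $A_2U_1$ and $A_5U_2$. Each lies in exactly two cells. In this order, they join the cells colored $\{0,1\},\{0,2\},\{0,4\},\{0,3\},\{0,5\}$ in a path. The other colors follow by cyclic symmetry.

So the complex is a connected closed surface, possibly with some vertices identified. Its Euler characteristic is $11-24+15=2$. It must therefore be $S^2$ with no identifications, and Lemma 7 applies.

*Proof of Theorem B.* Take $\beta_2$ copies of the graph just constructed. Also take $\beta_1$ copies of a $d$-cycle with $d$ distinct colors, which is a good graph. In each copy, mark two vertices of degree at most 3.

Form a chain $G$ by identifying the second marked vertex of each copy with the first marked vertex of the next. Since $d\ge6$, we can permute the colors of each new copy to keep the coloring proper. If there are no copies, let $G$ be a single vertex.

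Every cycle of $G$ lies in one copy. So $G$ is good, and by Lemma 6, $P(G)$ is a PL manifold homotopy equivalent to $\bigvee^{\beta_1}S^1\vee\bigvee^{\beta_2}S^2$.

Let $|R|=d-r$ with $r\ge1$. Since $G$ is good, the number of components of $G_R$ is the Euler characteristic of $K(G_R)$. This equals
$$1+\beta_1\big((d-1)-(d-r)\big)+\beta_2\left(\binom{d-1}2-(d-2)(d-r)+\binom{d-r}2\right),$$
which simplifies to $1+\beta_1(r-1)+\beta_2\binom{r-1}2$. By (1), $h''(P(G))=0$.

The first marked vertex of the chain gives a facet with at least $d-3\ge d/2$ boundary ridges. Now apply Lemma 1. ∎

## 7. Proof of Theorem C

Let $d=2k+1$ with $k\ge3$, and let $P$ be a manifold with the face numbers of $X(k,d)$. By [BK, Lemma 3.1], a Buchsbaum poset with these face numbers has $\beta_k=1$ and all other reduced Betti numbers zero. A manifold is Buchsbaum over every field, so we may work over $\mathbb F_2$.

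By (1), the number of facets of the closed $(2k-1)$-manifold $\partial P$ is
$$2f_{d-2}-df_{d-1}=2d\left(1+\binom{2k-1}k\right)-d\left(1+\binom{2k}k\right)=2k+1 .$$
Applying (1) and the Novik–Swartz inequalities to $\partial P$ gives
$$2k+1\ge1+\binom{2k-1}k\beta_k(\partial P).$$
Since $\binom{2k-1}k>2k$ for $k\ge3$, we have $H^k(\partial P)=0$. Hence $H^k(P,\partial P)\to H^k(P)$ is surjective.

By Lefschetz duality, these two groups are one-dimensional and are paired perfectly by the cup product. So the generator $\xi\in H^k(P,\partial P)$ satisfies $Sq^k\xi=\xi^2\ne0$. Duality also gives $H^i(P,\partial P)=0$ for $k<i<2k$.

Adams's Hopf invariant one theorem [Ad] has the following form. If a finite complex $Z$ has $H^i(Z;\mathbb F_2)=0$ for $k<i<2k$, and $Sq^k$ is nonzero on $H^k(Z;\mathbb F_2)$, then $k\in\{1,2,4,8\}$. Apply it to $Z=P/\partial P$. ∎
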